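\documentclass[11pt, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gr}{\mathcal G}
\newcommand{\Ba}{\mathcal B}
\newcommand{\tGr}{\widetilde{\mathcal G}}
\newcommand{\tBa}{\widetilde{\mathcal B}}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\warea}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{maintheorem}{Theorem}
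\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title[Dehn functions of the Grigorchuk and Basilica groups]{Dehn functions of the Grigorchuk and Basilica groups and of their finitely presented extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn function, Grigorchuk group, Basilica group, ascending HNN extension, amenable group}
\subjclass[2020]{20F65 (20E08, 20F05, 20F69)}

\begin{document}

\begin{abstract}
We show that Grigorchuk's finitely presented amenable group that is not elementary amenable has exponential Dehn function, and that so does the finitely presented amenable group of Bartholdi and Vir\'ag. We also determine the Dehn functions of the standard infinite presentations of the self-similar groups they are built from: it is quadratic for the first Grigorchuk group, where the known upper bound was $N^2\log N$, and cubic for the Basilica group.
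\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a presentation measures how many relators it takes to prove that a word of given length is trivial. In this article we compute it for the first Grigorchuk group $\Gr$, for the Basilica group $\Ba$, and for their finitely presented ascending HNN extensions $\tGr$ and $\tBa$. The group $\tGr$ was the first example of a finitely presented amenable group that is not elementary amenable \cite{Gri98}, and $\tBa$ is amenable without being subexponentially amenable \cite{BV}.

\begin{maintheorem}\label{main:hnn}
The groups $\tGr$ and $\tBa$ have exponential Dehn function.
\end{maintheorem}

The lower bound in Theorem~\ref{main:hnn} holds for a general class of extensions of contracting self-similar groups, see Theorem~\ref{thm:general}. For the two base groups, which are not finitely presentable, we obtain:

\begin{maintheorem}\label{main:base}
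Lysenok's presentation \eqref{eq:lysenok} of $\Gr$ has quadratic Dehn function, and the presentation \eqref{eq:basilica} of $\Ba$ has cubic Dehn function. Both statements remain true if every relator is counted with weight equal to its length.
\end{maintheorem}

The rest of the introduction describes the four groups, what was known about them, and how the bounds are proved.

\subsection{Self-similar groups and their presentations}

The group $\Gr$ is an infinite finitely generated torsion group of intermediate growth \cite{Gri80,Gri84}. Lysenok \cite{Lys} proved that it has the presentation
\begin{equation}\label{eq:lysenok}
\Gr=\big\langle a,b,c,d \ \big|\ a^2,\ b^2,\ c^2,\ d^2,\ bcd,\ \sigma^k\big((ad)^4\big),\ \sigma^k\big((adacac)^4\big)\quad (k\geq 0)\big\rangle,
\end{equation}
where $\sigma$ is the substitution $a\mapsto aca$, $b\mapsto d$, $c\mapsto b$, $d\mapsto c$. The Basilica group was introduced by Grigorchuk and \.Zuk \cite{GZ}. By \cite{GZ,BV} it has the presentation
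\begin{equation}\label{eq:basilica}
\Ba=\big\langle a,b\ \big|\ \tau^k\big([a,bab^{-1}]\big)\quad (k\geq 0)\big\rangle,
\end{equation}
where $\tau$ is the substitution $a\mapsto b^2$, $b\mapsto a$. The two substitutions induce injective endomorphisms, and $\tGr$ and $\tBa$ are the corresponding ascending HNN extensions. In these extensions the relators with $k\geq 1$ become redundant. More on presentations of this kind can be found in \cite{Bar03,GS}.

The Dehn function of an infinite presentation depends on the presentation, and it can do so very strongly \cite{Kap}. Grigorchuk and Ivanov \cite{GI} studied such functions systematically, together with variants that count the edges or the vertices of a van Kampen diagram. For the presentation \eqref{eq:lysenok} they proved the upper bound $N^2\log N$. Their work also yields an exponential upper bound for $\tGr$, and it leaves open whether either estimate is sharp. Our theorems show that the second one is, and that the first one is too large by exactly the logarithm. We are not aware of earlier matching lower bounds, nor of earlier estimates for $\Ba$ and $\tBa$.

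\subsection{Quadratic and cubic Dehn functions}

Both $\Gr$ and $\Ba$ act on the binary rooted tree. A word $w$ that is trivial in one of them has two sections $w_0,w_1$, which are again trivial. As in the proofs of the presentations \cite{Lys,GZ,Bar03}, one can fill $w$ by first separating it into two words that act on the two halves of the tree, and then filling these by applying the substitution to fillings of $w_0$ and $w_1$.

For $\Gr$ the separation has quadratic cost. At depth $k$ there are $2^k$ sections of length at most $2^{-k}N$, and $\sigma^k$ makes relators about $2^k$ times longer. This gives a cost of $N^2$ at each of $\log N$ levels. We remove the logarithm by using that the \emph{total} length of the sections also decays exponentially, which is the property responsible for the subexponential growth of $\Gr$. For $\Ba$ the separation has cubic cost, and the first level dominates.

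A lower bound has to deal with relators that are arbitrarily long but have area one. Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini \cite[Section~4.2]{ABILM} bound the area of a word from below by counting the base points for which a pure braid attached to the word is nontrivial. We use this counting technique with two strands, where a pure braid is just a winding number, and we allow the moving point to be an arbitrary function on the group. For $\Gr$ we choose the function so that all but seven of the relators move the point along a line. For $\Ba$ we use a central extension of a subgroup of index two, in which all relators but one become trivial.

\begin{question}
Which functions occur as Dehn functions of presentations of contracting self-similar groups that are obtained from finitely many relators by iterating a substitution?
\end{question}

\subsection{Extensions with exponential Dehn function}

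The element $\sigma^k(g)$ has length $O(k)$ in $\tGr$, while its length in $\Gr$ can be exponential in $k$. Distortion of this kind does not force a large Dehn function, since it also occurs in hyperbolic mapping tori of free groups. What we need in addition is a short relation between $\sigma^k(g)$ and one of its conjugates. For the Baumslag--Solitar group $BS(1,2)$, whose exponential Dehn function is classical \cite{Ger,ECHLPT}, this relation comes from the commutativity of the base. In our groups it comes from the fact that the two elements act on disjoint subtrees. We then phrase the corridor argument known for $BS(1,2)$ in terms of the same count of base points as above. It would be interesting to know whether disjoint supports are needed; the terminology in the following question is recalled in Section~\ref{sec:liftings}.

\begin{question}
Let $G$ be an infinite, finitely generated, contracting self-similar group that is transitive on the first level. Must every finitely presented ascending HNN extension of $G$ along a lifting have exponential Dehn function?
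\end{question}

\subsection*{Structure}
\begin{itemize}
\item Section~\ref{sec:prelim} sets up the notation and contains two general tools: a recursive upper bound and the winding invariant.
\item Section~\ref{sec:grig} proves Theorem~\ref{main:base} for $\Gr$.
\item Section~\ref{sec:basilica} proves Theorem~\ref{main:base} for $\Ba$.
\item Section~\ref{sec:hnn} proves Theorem~\ref{main:hnn} and the generalisation of its lower bound.
\end{itemize}

\subsection*{Guide for the reader}
Sections~\ref{sec:grig} and~\ref{sec:basilica} can be read in either order. The lower bound in Theorem~\ref{main:hnn} needs only Section~\ref{sec:prelim} and the opening paragraphs of those two sections.

\section{Preliminaries and notation}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. The free group on a finite set $S$ is $F(S)$, and $\abs w$ is the length of the reduced word $w\in F(S)$. If $S$ generates a group $G$, then $\abs g_S$ is the word length of $g\in G$.

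\subsection{Area and weighted area}

Let $G=\langle S\mid\cR\rangle$ with $S$ finite and $\cR\subseteq F(S)\setminus\{1\}$ possibly infinite. For $w\in F(S)$ consider all expressions
\[
w=\prod_{i=1}^m u_i r_i^{\pm1}u_i^{-1},\qquad u_i\in F(S),\ r_i\in\cR .
\]
The \emph{area} $\Area(w)$ is the least value of $m$, and the \emph{weighted area} $\warea w$ is the least value of $\sum_i\abs{r_i}$. Both are infinite if $w$ is nontrivial in $G$. Both are subadditive and invariant under conjugation and inversion, and $\Area(w)\leq\warea w$.

\subsection{Dehn functions}

The \emph{Dehn function} $\delta(N)$ and the \emph{weighted Dehn function} $\overline\delta(N)$ of the presentation are the maxima of $\Area(w)$ and of $\warea w$, respectively, over the words of length at most $N$ that are trivial in $G$. Thus $\delta\leq\overline\delta$, and for Theorem~\ref{main:base} it suffices to bound $\overline\delta$ from above and $\delta$ from below.

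We write $f\preccurlyeq g$ if there is $C\in\NN$ with $f(N)\leq Cg(CN+C)+CN+C$ for all $N$, and $f\asymp g$ if $f\preccurlyeq g\preccurlyeq f$. All finite presentations of a group $G$ have the same Dehn function up to $\asymp$, and we denote it by $\delta_G$.

\subsection{Sections}\label{sec:sections}

Let $T$ be the binary rooted tree and let $\eps$ be the automorphism exchanging its two halves. Every $g\in\Aut(T)$ can be written uniquely as $g=(g_0,g_1)\eps^i$ with $g_0,g_1\in\Aut(T)$ and $i\in\{0,1\}$, and we have $\eps(g_0,g_1)=(g_1,g_0)\eps$. We call $g_0$ and $g_1$ the \emph{sections} of $g$.

Our groups $G\leq\Aut(T)$ are defined by giving such a formula for each generator, with sections that are generators or trivial. With $F=F(S)$, the same formulas define a homomorphism
\[
\psi\colon F\to (F\times F)\rtimes\langle\eps\rangle,\qquad w\mapsto (w_0,w_1)\eps^i .
\]
Let $F^+=\psi^{-1}(F\times F)$. A word $w$ is trivial in $G$ if and only if $w\in F^+$ and both $w_0$ and $w_1$ are trivial in $G$. Conjugating $w\in F^+$ by an element of $F\setminus F^+$ exchanges the conjugacy classes of $w_0$ and $w_1$.

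Both of our polynomial upper bounds have the following form. We write $\{0,1\}^*$ for the set of finite binary strings and $\abs v$ for the length of a string $v$.

\begin{lemma}\label{lem:recursion}
Let $\sigma$ be an endomorphism of $F$. Let $w^v,e^v\in F$, for $v\in\{0,1\}^*$, be such that $w^v=1$ for all sufficiently long $v$, and such that every $w^v$ is the product of $e^v$, a conjugate of $\sigma(w^{v0})$ and a conjugate of $\sigma(w^{v1})$. Then
\[
\warea{w^{\varnothing}}\leq\sum_{k\geq0}\ \sum_{\abs v=k}\warea{\sigma^k(e^v)} .
\]
\end{lemma}

\begin{proof}
For $\abs v=k$, applying $\sigma^k$ to the decomposition of $w^v$ gives
\[
\warea{\sigma^k(w^v)}\leq\warea{\sigma^k(e^v)}+\warea{\sigma^{k+1}(w^{v0})}+\warea{\sigma^{k+1}(w^{v1})}.
\]
Iterate this inequality until all the $w^v$ are trivial.
\end{proof}

\subsection{The winding invariant}\label{sec:winding}

Let $G=\langle S\mid\cR\rangle$ and let $\Phi\colon G\to\ZZ^2$ be any map. The \emph{base points} are the points of $\ZZ^2+(\sqrt2,\frac12)\subset\RR^2$. Every unit square of the integer grid contains exactly one base point. No base point lies on a line through two distinct points of $\ZZ^2$, because such a line has rational abscissa at every non-integral rational height that it reaches.

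Let $g\in G$ and let $w=s_1\cdots s_\ell$ be a word that is trivial in $G$. We denote by $\gamma(g,w)$ the polygonal loop with consecutive vertices
\[
\Phi(g),\ \Phi(gs_1),\ \dots,\ \Phi(gs_1\cdots s_\ell)=\Phi(g).
\]
Inserting $ss^{-1}$ into $w$ adds a segment traversed back and forth. Hence the winding number of $\gamma(g,w)$ around a base point depends only on $g$ and on the element $w\in F(S)$.

\begin{definition}
The \emph{winding invariant} $I_\Phi(g,w)$ is the number of base points around which $\gamma(g,w)$ has nonzero winding number.
\end{definition}

The winding number vanishes outside the convex hull of the loop. Therefore $I_\Phi(g,w)=0$ if one coordinate is constant along $\gamma(g,w)$, and $I_\Phi(g,w)\leq D_1D_2$ if $\gamma(g,w)$ lies in a $D_1\times D_2$ rectangle of the integer grid. The next lemma is the counting argument of \cite[Section~4.2]{ABILM} in our setting.

\begin{lemma}\label{lem:winding}
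Suppose that $I_\Phi(g,r)\leq M$ for all $g\in G$ and $r\in\cR$. Then $I_\Phi(g,w)\leq M\cdot\Area(w)$ for every $g\in G$ and every word $w$ that is trivial in $G$.
\end{lemma}

\begin{proof}
Write $w=\prod_{i=1}^m u_ir_i^{\pm1}u_i^{-1}$ with $m=\Area(w)$. The winding number of $\gamma(g,w)$ around a base point is the signed sum of the winding numbers of the loops $\gamma(gu_i,r_i)$. If it is nonzero, then so is one of the summands. Hence $I_\Phi(g,w)\leq\sum_i I_\Phi(gu_i,r_i)\leq Mm$.
\end{proof}

\section{The Dehn function of the Grigorchuk group}\label{sec:grig}

In this section $S=\{a,b,c,d\}$ and $F=F(S)$, and areas refer to the presentation \eqref{eq:lysenok}. The group $\Gr\leq\Aut(T)$ is defined by
\[
a=\eps,\qquad b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
It is infinite \cite{Gri80}, and its four generators are nontrivial. Checking on generators, we see that
\begin{equation}\label{eq:psisigma}
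\psi(\sigma(w))=(\theta(w),w)\qquad\text{for all }w\in F,
\end{equation}
where $\theta\colon F\to F(a,d)$ is given by $\theta(a)=d$, $\theta(b)=1$ and $\theta(c)=\theta(d)=a$.

Let $D=\langle a,d\mid a^2,d^2,(ad)^4\rangle$ be the dihedral group of order $8$. The first five relators in \eqref{eq:lysenok} are sent by $\theta$ to $d^2$, $1$ or $a^2$. All the other relators are fourth powers, and $D$ has exponent $4$. Consequently,
\begin{equation}\label{eq:theta}
\text{if $w$ is trivial in $\Gr$, then $\theta(w)$ is trivial in $D$.}
\end{equation}
By \eqref{eq:psisigma} and \eqref{eq:theta}, the substitution $\sigma$ induces an injective endomorphism of $\Gr$.

\subsection{Upper bound}

We first estimate the effect of the substitution on weighted area.

\begin{lemma}\label{lem:sigma-cost}
For all $w\in F$ and $k\geq0$ we have $\warea{\sigma^k(w)}\leq 2^{k+1}\warea w$.
\end{lemma}

\begin{proof}
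It suffices to show that $\warea{\sigma^k(r)}\leq2^{k+1}\abs r$ for every relator $r$. The substitution permutes $b,c,d$ cyclically. From $\sigma^{k+1}(a)=\sigma^k(a)\sigma^k(c)\sigma^k(a)$ we see that $\sigma^k(a)$ is a positive palindrome of length $2^{k+1}-1$. If $r\neq a^2$, then $\sigma^k(r)$ is a cyclic permutation of a relator, and its length is at most $2^{k+1}\abs r$. The word $\sigma^k(a^2)$ is the square of the palindrome above. Cancelling from the middle, we write it as a product of $2^{k+1}-1$ conjugates of $a^2,b^2,c^2,d^2$.
\end{proof}

The separation of the two halves of the tree will take place in the group
\[
P=\langle a,b,c,d\mid a^2,\ b^2,\ c^2,\ d^2,\ bcd,\ (ad)^4\rangle .
\]
It is the amalgam of $D$ and a Klein four-group over $\langle d\rangle$, so it is virtually free.

\begin{lemma}\label{lem:kernel}
There is a constant $C_1$ such that $\warea u\leq C_1\abs u^2$ for every $u\in F^+$ whose two sections are trivial in $P$.
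\end{lemma}

\begin{proof}
Let $Q$ be the image of $F^+$ in $P\times P$ under $\psi$. By \eqref{eq:psisigma} it projects onto the second factor. It is invariant under exchanging the factors, since $F^+$ is normalised by $a$. It contains $\psi(d)=(1,b)$, and hence it contains $B\times B$, where $B$ is the normal closure of $b$ in $P$. The group $P/B$ is a quotient of $D$, so $Q$ has finite index in $P\times P$.

Thus $Q$ is commensurable with a product of two finitely generated free groups. In particular it is finitely presented, with at most quadratic Dehn function. Word length in $F^+$ is comparable with word length in $F$. So there are a constant $C$ and a finite subset $\mathcal Q$ of the kernel of $F^+\to Q$ such that every $u$ in this kernel is a product of at most $C\abs u^2$ conjugates of elements of $\mathcal Q^{\pm1}$. Every element of $\mathcal Q$ is trivial in $\Gr$, because its sections are. We may take $C_1=C\max_{q\in\mathcal Q}\warea q$.
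\end{proof}

To measure the total length of the sections we use a weighted length, following Bartholdi \cite{Bar98}. Let $\ell(w)$ be the sum of the weights of the letters of $w$, where
\[
\ell(a^{\pm1})=3,\qquad\ell(b^{\pm1})=3,\qquad\ell(c^{\pm1})=2,\qquad\ell(d^{\pm1})=1 .
\]
Then $\abs w\leq\ell(w)\leq3\abs w$. We call a word \emph{alternating} if it has the form $ax_1ax_2\cdots ax_m$ with $m\geq0$ and $x_i\in\{b,c,d\}$.

\begin{lemma}\label{lem:alternating}
There is a constant $C_2$ with the following property. Every $w\in F$ that is trivial in $\Gr$ can be written as $w=f\cdot uw^*u^{-1}$, where $\warea f\leq C_2\abs w$ and $w^*$ is an alternating word with $\abs{w^*}\leq\abs w$ and $\ell(w^*)\leq\ell(w)$.
\end{lemma}

\begin{proof}
Replace each letter $s^{-1}$ by $s$. Then, regarding the word as a cyclic word, repeatedly delete a subword $ss$, or replace two adjacent distinct letters from $\{b,c,d\}$ by the third one. There are at most $2\abs w$ steps in all. Each has bounded weighted area, and none increases the length or $\ell$. At the end we have a cyclic permutation of an alternating word or a single letter. The second case does not occur, because the generators are nontrivial in $\Gr$.
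\end{proof}

\begin{lemma}\label{lem:grig-step}
There is a constant $C_3$ with the following property. For every alternating word $w$ that is trivial in $\Gr$, there are alternating words $w^0,w^1$, also trivial in $\Gr$, such that:
\begin{enumerate}
\item $\abs{w^0}\leq\frac12\abs w$ and $\abs{w^1}\leq\frac12\abs w$;
\item $\ell(w^0)+\ell(w^1)\leq\frac56\,\ell(w)$;
\item $w$ is the product of a word $e$ with $\warea e\leq C_3\abs w^2$, a conjugate of $\sigma(w^0)$ and a conjugate of $\sigma(w^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w=ax_1\cdots ax_m$ is nonempty. Its sections $w_0,w_1$ are trivial in $\Gr$. Write $w_i=f_i\cdot u_iw_i^*u_i^{-1}$ as in Lemma~\ref{lem:alternating}, and set $w^i=w_i^*$.

Each letter $x_j$ contributes one of its sections to $w_0$ and the other one to $w_1$, and the letters $a$ contribute nothing. Hence $\abs{w_i}\leq m$, which gives (1). The pairs $ab$, $ac$, $ad$ have weights $6$, $5$, $4$, and their total contributions to $\ell(w_0)+\ell(w_1)$ are $5$, $4$, $3$. This gives (2).

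For (3), define $e'\in F^+$ by
\[
w=e'\cdot a\sigma(w_0)a^{-1}\cdot\sigma(w_1).
\]
Then $\abs{e'}\leq4\abs w+2\leq5\abs w$. By \eqref{eq:psisigma}, the sections of $e'$ are $w_0\theta(w_1)^{-1}w_0^{-1}$ and $\theta(w_0)^{-1}$. They are trivial in $P$ by \eqref{eq:theta}, so $\warea{e'}\leq25C_1\abs w^2$ by Lemma~\ref{lem:kernel}. Substituting $w_i=f_iu_iw^iu_i^{-1}$, we obtain a decomposition as in (3) in which $e$ is the product of $e'$ and of conjugates of $\sigma(f_0)$ and $\sigma(f_1)$. By Lemma~\ref{lem:sigma-cost} we have $\warea e\leq 25C_1\abs w^2+4C_2\abs w$.
\end{proof}

\begin{proposition}\label{prop:grig-upper}
The presentation \eqref{eq:lysenok} satisfies $\overline\delta(N)\preccurlyeq N^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:alternating} it is enough to consider an alternating word $w$ that is trivial in $\Gr$. Starting from $w^\varnothing=w$ and iterating Lemma~\ref{lem:grig-step}, we obtain words $w^v$ and $e^v$ with $\warea{e^v}\leq C_3\abs{w^v}^2$ and
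\[
\max_{\abs v=k}\abs{w^v}\leq2^{-k}\abs w,\qquad\sum_{\abs v=k}\abs{w^v}\leq 3\left(\tfrac56\right)^k\abs w .
\]
In particular $w^v$ is empty for all long $v$. By Lemmas~\ref{lem:recursion} and~\ref{lem:sigma-cost},
\[
\warea w\leq\sum_{k\geq0}2^{k+1}C_3\sum_{\abs v=k}\abs{w^v}^2\leq6C_3\abs w^2\sum_{k\geq0}\left(\tfrac56\right)^k=36C_3\abs w^2 .\qedhere
\]
\end{proof}

\subsection{Lower bound}

Let $\overline D=\langle a,d\rangle\leq\Gr$ be the image of $D$. Its elements have word length at most $4$. Define
\[
f(g)=\min_{h\in\overline D}\abs{gh}_S,\qquad\Phi\big((g_0,g_1)\eps^i\big)=\big(f(g_0),f(g_1)\big).
\]
The function $f$ is constant on the cosets $g\overline D$, and $\abs g_S-4\leq f(g)\leq\abs g_S$. Note also that $\Phi(ga)=\Phi(g)$.

\begin{lemma}\label{lem:line}
Let $v$ be a positive word and let $g=(g_0,g_1)\eps^i\in\Gr$. As $u$ runs over the prefixes of $\sigma(v)$, the first coordinate of $\Phi(gu)$ is constant if $i=0$, and the second coordinate is constant if $i=1$.
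\end{lemma}

\begin{proof}
A prefix of $\sigma(v)$ has the form $\sigma(v')$, $\sigma(v')a$ or $\sigma(v')ac$. By \eqref{eq:psisigma}, its section $u_0$ is $\theta(v')$ in the first two cases and $\theta(v')d$ in the third, so it represents an element of $\overline D$. The section of $gu$ with index $i$ is $g_iu_0$, which lies in $g_i\overline D$.
\end{proof}

\begin{lemma}\label{lem:grig-relators}
There is a constant $M$ such that $I_\Phi(g,r)\leq M$ for all $g\in\Gr$ and all relators $r$ in \eqref{eq:lysenok}.
\end{lemma}

\begin{proof}
A relator with $k\geq1$ has the form $\sigma(v)$ for a positive word $v$, so $I_\Phi(g,r)=0$ by Lemma~\ref{lem:line}. The remaining seven relators have length at most $24$. Multiplying $g$ on the right by a generator multiplies each of its sections on the right by a generator or by $1$, and so it changes each coordinate of $\Phi$ by at most $5$. Hence for these relators $\gamma(g,r)$ lies in a square whose size is independent of $g$.
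\end{proof}

\begin{proposition}\label{prop:grig-lower}
The presentation \eqref{eq:lysenok} satisfies $\delta(N)\succcurlyeq N^2$.
\end{proposition}

\begin{proof}
Let $n>4$. Since $\Gr$ is infinite and its generators are involutions, there is a positive geodesic word of length $n$. The map $\theta$ exchanges $a$ and $d$. So by appending at most four letters from $\{a,d\}$ we obtain a positive word $v$ such that $\theta(v)$ is trivial in $D$. Then $m=f(v)$ is at least $n-4$.

In $\Gr$, the words $p=a\sigma(v)a^{-1}$ and $q=\sigma(v)$ represent $(v,1)$ and $(1,v)$. Thus $w_n=[p,q]$ is trivial in $\Gr$, and $\abs{w_n}\leq12(n+4)+4$. The loop $\gamma(1,w_n)$ consists of four paths, which join the points
\[
(0,0),\quad(m,0),\quad(m,m),\quad(0,m)
\]
cyclically. By Lemma~\ref{lem:line}, the two paths labelled $p^{\pm1}$ are horizontal and the two paths labelled $q^{\pm1}$ are vertical. Hence the loop winds once around each of the $m^2$ base points in $[0,m]^2$. Lemmas~\ref{lem:winding} and~\ref{lem:grig-relators} give $\Area(w_n)\geq(n-4)^2/M$.
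\end{proof}

\section{The Dehn function of the Basilica group}\label{sec:basilica}

In this section $F=F(a,b)$, and areas refer to the relators $r_k=\tau^k([a,bab^{-1}])$ of \eqref{eq:basilica}. The group $\Ba\leq\Aut(T)$ is defined by
\[
a=(1,b),\qquad b=(1,a)\eps .
\]
The subgroup $F^+$ is free on
\[
x=a,\qquad y=bab^{-1},\qquad z=b^2,
\]
and every $w\in F^+$ has length at most $\abs w$ in this basis. We have
\begin{equation}\label{eq:xyz}
\psi(x)=(1,b),\qquad\psi(y)=(b,1),\qquad\psi(z)=(a,a).
\end{equation}
Write $\exp_s(w)$ for the exponent sum of a letter $s$ in $w$. Since $\tau(a)=z$ and $\tau(b)=x$, we get
\begin{equation}\label{eq:psitau}
\psi(\tau(w))=\big(a^{\exp_a(w)},w\big)\qquad\text{for all }w\in F.
\end{equation}
As $\tau(r_k)=r_{k+1}$, the substitution $\tau$ induces an endomorphism of $\Ba$, which is injective by \eqref{eq:psitau}. We will use the identities
\begin{equation}\label{eq:relators}
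r_0=[x,y],\qquad br_0b^{-1}=[y,zxz^{-1}],\qquad r_1=[z,xzx^{-1}].
\end{equation}

\subsection{Upper bound}

For $w\in F^+$, let $w^0$ and $w^1$ be cyclically reduced conjugates of the sections $w_0$ and $w_1$.

\begin{lemma}\label{lem:bas-contraction}
Let $w\in F^+$ be cyclically reduced, with $\alpha$ letters $a^{\pm1}$ and $\beta$ letters $b^{\pm1}$. Then $\abs{w^0}+\abs{w^1}\leq\abs w$, and each of $w^0,w^1$ has at most $\beta/2$ letters $a^{\pm1}$ and at most $\alpha$ letters $b^{\pm1}$.
\end{lemma}

\begin{proof}
The first claim holds because the two sections of each generator have total length $1$. For the second, cut $w$ into letters $a^{\pm1}$ and $\beta/2$ blocks $b^{\pm1}a^mb^{\pm1}$. Each block equals $y^m$, $y^mz$, $z^{-1}y^m$ or $z^{-1}y^mz$, so by \eqref{eq:xyz} it contributes $1$, $a$, $a^{-1}$ or $1$ to $w_1$. Each remaining letter $a^{\pm1}$ contributes $b^{\pm1}$. This proves the claim for $w^1$. If $\beta=0$, then $w_0=1$. Otherwise we apply the same argument to the cyclic permutation of $w$ that starts just after the first letter $b^{\pm1}$, whose section with index $1$ is conjugate to $w_0$.
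\end{proof}

Let $w=w^\varnothing$ be cyclically reduced and trivial in $\Ba$. Define words $w^v$ recursively by $w^{vi}=(w^v)^i$. They are all trivial in $\Ba$, and Lemma~\ref{lem:bas-contraction} gives
\begin{equation}\label{eq:bas-lengths}
\sum_{\abs v=k}\abs{w^v}\leq\abs w,\qquad\max_{\abs v=k}\abs{w^v}\leq2^{-\lfloor k/2\rfloor}\abs w .
\end{equation}
In particular $w^v$ is empty for all long $v$. By \eqref{eq:xyz}, every $u\in F^+$ satisfies
\[
\exp_a(u)=\exp_b(u_0)+\exp_b(u_1),\qquad\exp_b(u)=\exp_a(u_0)+\exp_a(u_1).
\]
By downward induction on $\abs v$, both exponent sums of every $w^v$ vanish.

The separation of the two halves of the tree is a collection process, of the type used for mapping tori of products of free groups \cite{PR}.

\begin{lemma}\label{lem:collection}
There is a constant $C_4$ such that every $w\in F^+$ with $\exp_b(w)=0$ can be written as
\[
w=e\cdot b\tau(w_0)b^{-1}\cdot\tau(w_1)\qquad\text{with }\warea e\leq C_4\abs w^3 .
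\]
\end{lemma}

\begin{proof}
Write $w=W(x,y,z)$ as a word of length $n\leq\abs w$ in $x,y,z$. The exponent sum of $z$ in $W$ is zero. By \eqref{eq:xyz} we have $w_0=W(1,b,a)$ and $w_1=W(b,1,a)$, so
\[
b\tau(w_0)b^{-1}=W(1,y,z),\qquad\tau(w_1)=W(x,1,z).
\]

Put $c=x^{-1}zxz^{-1}$. By \eqref{eq:relators}, the relators $r_0$ and $r_1$ imply that $y$ commutes with $x$ and $c$, and that $z$ commutes with $c$. They therefore also imply $z^{\pm1}xz^{\mp1}=xc^{\pm1}$. So, using relators of bounded total length, we can move a letter $y^{\pm1}$ or $z^{\pm1}$ to the left past a letter $x^{\pm1}$ or $c^{\pm1}$. Moving $z^{\pm1}$ past $x^{\pm1}$ creates one new letter $c^{\pm1}$, to the right of $z^{\pm1}$. In all other cases the two letters are simply exchanged.

Going through $W$ from left to right, move each letter $y^{\pm1}$ or $z^{\pm1}$ to the left of all the letters $x^{\pm1}$ and $c^{\pm1}$. There are always at most $n$ letters $x^{\pm1}$, so there are never more than $n^2$ letters $c^{\pm1}$. With at most $n(n+n^2)$ moves we thus transform $W(x,y,z)$ into $W(1,y,z)\cdot U$, where $U$ is a word in $x$ and $c$.

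The letters $y^{\pm1}$ have no influence on $U$. Hence the same process transforms $W(x,1,z)$ into $W(1,1,z)\cdot U=U$, with the same word $U$ and the same bound on the number of moves. Combining the two transformations proves the lemma.
\end{proof}

\begin{proposition}\label{prop:bas-upper}
The presentation \eqref{eq:basilica} satisfies $\overline\delta(N)\preccurlyeq N^3$.
\end{proposition}

\begin{proof}
The substitution $\tau^k$ sends relators to relators and multiplies lengths by at most $2^{\lceil k/2\rceil}$. Hence $\warea{\tau^k(u)}\leq2^{\lceil k/2\rceil}\warea u$ for all $u\in F$.

Let $w$ be cyclically reduced and trivial in $\Ba$. By Lemma~\ref{lem:collection}, the words $w^v$ satisfy the hypothesis of Lemma~\ref{lem:recursion} for $\tau$, with $\warea{e^v}\leq C_4\abs{w^v}^3$. Using \eqref{eq:bas-lengths}, we obtain
\[
\warea w\leq C_4\sum_{k\geq0}2^{\lceil k/2\rceil}\sum_{\abs v=k}\abs{w^v}^3\leq C_4\abs w^3\sum_{k\geq0}2^{\lceil k/2\rceil}4^{-\lfloor k/2\rfloor}=6C_4\abs w^3 .\qedhere
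\]
\end{proof}

\subsection{Lower bound}

We bound the area by the distortion of a central subgroup, as in the work of Baumslag, Miller and Short \cite{BMS}. Let $H=\ZZ^2\times\ZZ^2\times\ZZ$, with the product
\[
(X,Y,s)(X',Y',s')=\big(X+X',\ Y+Y',\ s+s'+\det(X,Y')\big).
\]
The element $\zeta=(0,0,1)$ is central, and
\begin{equation}\label{eq:heis}
\big[(X,0,0),(0,Y,0)\big]=\zeta^{\det(X,Y)} .
\end{equation}
The shear $A(i,j)=(i,i+j)$ preserves the determinant, so $(X,Y,s)\mapsto(AX,AY,s)$ is an automorphism of $H$ fixing $\zeta$. Let $\widehat H=H\rtimes\langle\hat z\rangle$, where $\hat z$ has infinite order and conjugation by $\hat z$ is this automorphism. Then $\zeta$ is central in $\widehat H$. Define a homomorphism $\rho\colon F^+\to\widehat H$ by
\[
\rho(x)=\big((1,0),0,0\big),\qquad\rho(y)=\big(0,(1,0),0\big),\qquad\rho(z)=\hat z .
\]

\begin{lemma}\label{lem:bas-relators}
For all $u\in F$ and $k\geq0$ we have $\rho(ur_ku^{-1})\in\{1,\zeta\}$.
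\end{lemma}

\begin{proof}
Since $F=F^+\cup F^+b$ and $\zeta$ is central, it suffices to consider $u=1$ and $u=b$. For $k=0$, \eqref{eq:relators} and \eqref{eq:heis} give $\rho(r_0)=1$ and $\rho(br_0b^{-1})=\zeta$.

Let $k\geq1$. The word $r_0=[a,[b,a]]$ lies in the third term $\gamma_3(F)$ of the lower central series, and hence so does $r_{k-1}$. Therefore $r_k=\tau(r_{k-1})$ lies in $\gamma_3(\langle x,z\rangle)$, and $br_kb^{-1}$ lies in $\gamma_3(\langle y,z\rangle)$. The groups $\rho(\langle x,z\rangle)$ and $\rho(\langle y,z\rangle)$ are copies of $\ZZ^2\rtimes_A\ZZ$, which is nilpotent of class $2$. So $\rho(r_k)=\rho(br_kb^{-1})=1$.
\end{proof}

\begin{proposition}\label{prop:bas-lower}
The presentation \eqref{eq:basilica} satisfies $\delta(N)\succcurlyeq N^3$.
\end{proposition}

\begin{proof}
Let $w_n=[z^nx^nz^{-n},y^n]$, a word of length at most $12n+4$ in $a$ and $b$. It is trivial in $\Ba$, because $\psi(z^nx^nz^{-n})=(1,a^nb^na^{-n})$ and $\psi(y^n)=(b^n,1)$ commute. By \eqref{eq:heis},
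\[
\rho(w_n)=\zeta^{\det((n,n^2),(n,0))}=\zeta^{-n^3}.
\]
Since $\zeta$ has infinite order, Lemma~\ref{lem:bas-relators} gives $\Area(w_n)\geq n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:base}]
Combine the inequality $\delta\leq\overline\delta$ with Propositions~\ref{prop:grig-upper} and~\ref{prop:grig-lower} for $\Gr$, and with Propositions~\ref{prop:bas-upper} and~\ref{prop:bas-lower} for $\Ba$.
\end{proof}

\section{The Dehn functions of the finitely presented extensions}\label{sec:hnn}

Let $G$ be a group with a finite generating set $S$, and let $\sigma$ be an injective endomorphism of $G$. The associated ascending HNN extension is
\[
\widetilde G=\langle G,t\mid t^{-1}gt=\sigma(g)\quad(g\in G)\rangle .
\]
It contains $G$, and the exponent sum of $t$ defines a homomorphism $\widetilde G\to\ZZ$, which we call the \emph{height}. The groups $\tGr$ and $\tBa$ are obtained from $(\Gr,\sigma)$ and $(\Ba,\tau)$.

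\subsection{Upper bound}

The upper bound follows from Theorem~\ref{main:base} by the usual rewriting in an ascending HNN extension.

\begin{proposition}\label{prop:hnn-upper}
We have $\delta_{\tGr}(N)\preccurlyeq2^N$ and $\delta_{\tBa}(N)\preccurlyeq2^N$.
\end{proposition}

\begin{proof}
We treat both cases at once, writing $G$ for the base group and $\sigma$ for its substitution. We use the finite presentation of $\widetilde G$ whose relators are the words $t^{-1}st\sigma(s)^{-1}$ for $s\in S$, together with those relators of \eqref{eq:lysenok} or \eqref{eq:basilica} that do not involve a positive power of the substitution. Let $\Area'$ denote area in this presentation.

Consider a relator $\sigma^k(r)$ of $G$ with $k\geq1$. In both cases the lengths $\abs{\sigma^j(r)}$ are strictly increasing in $j$. Rewriting $\sigma^k(r)$ as $t^{-k}rt^k$, we find
\[
\Area'\big(\sigma^k(r)\big)\leq1+\sum_{j<k}\abs{\sigma^j(r)}\leq\abs{\sigma^k(r)}^2 .
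\]
So by Theorem~\ref{main:base} there is a constant $C$ such that every $u\in F(S)$ that is trivial in $G$ satisfies $\Area'(u)\leq\warea u^2\leq C\abs u^6$.

Now let $w$ be a word of length $n$ in $S\cup\{t\}$ that is trivial in $\widetilde G$. It has height zero, so $t^{-n}wt^n$ is freely equal to a product of at most $n$ words $t^{-k}s^{\pm1}t^k$ with $s\in S$ and $0\leq k\leq2n$. Since $\abs{\sigma(s)}\leq3$, each of these can be replaced by $\sigma^k(s)^{\pm1}$ using at most $3^k$ relators. The result is a word $u\in F(S)$ of length at most $n9^n$. It is trivial in $\widetilde G$, and hence in $G$. Thus $\Area'(w)\leq n9^n+C(n9^n)^6$.
\end{proof}

\subsection{Lower bound}

We first prove a criterion for arbitrary ascending HNN extensions, and then we verify it for self-similar groups.

\subsubsection{The winding invariant of an ascending HNN extension}

\begin{proposition}\label{prop:criterion}
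Suppose that $\widetilde G$ is finitely presented. Let $g,h\in G$ with $h\notin\sigma(G)$, and suppose that for every $k\geq1$ the element $h\sigma^k(g)h^{-1}$ commutes with $\sigma^k(g)$ and does not lie in $\sigma(G)$. Then for every finite presentation of $\widetilde G$ on the generators $S\cup\{t\}$ there is $C\in\NN$ such that
\[
\delta(8k+C)\geq\frac1C\,\abs{\sigma^{k-1}(g)}_S-1\qquad\text{for all }k\geq1 .
\]
\end{proposition}

\begin{proof}
Let $L\geq1$ bound the lengths of the relators, and let $\operatorname{dist}$ be the word metric of $\widetilde G$. Consider the set
\[
U=\{pt^{-j}\mid p\in G,\ j\geq0\}\subseteq\widetilde G .
\]
Since $t^{-j}s=\sigma^j(s)t^{-j}$, the set $U$ is closed under right multiplication by $S^{\pm1}$. It is closed under right multiplication by $t^{-1}$, and $pt^{-j}\cdot t$ lies in $U$ exactly when $j\geq1$. So the edges of the Cayley graph between $U$ and its complement are precisely the edges joining $p\in G$ to $pt$. Note that $Gt=t\sigma(G)$.

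For $\xi\in\widetilde G$ choose an element $\pi(\xi)\in G$ nearest to $\xi$, and define
\[
\Phi(\xi)=
\begin{cases}
\big(\abs{\pi(\xi)}_S,\,1\big)&\text{if }\xi\in U,\\
\big(\abs{\pi(\xi)}_S,\,0\big)&\text{if }\xi\notin U.
\end{cases}
\]
Choose an integer $K\geq1$ that bounds $\abs p_S$ for the finitely many $p\in G$ with $\operatorname{dist}(1,p)\leq2L$. If $p\in G$ and $\operatorname{dist}(\xi,p)\leq L$, then $\operatorname{dist}(\pi(\xi),p)\leq2L$, and so
\begin{equation}\label{eq:projection}
\abs p_S-K\leq\abs{\pi(\xi)}_S\leq\abs p_S+K .
\end{equation}

Consider the loop in the Cayley graph that starts at some $\xi$ and is labelled by a relator $r$. If it avoids $G$, then it lies in $U$ or in the complement of $U$. In this case the second coordinate of $\Phi$ is constant on it, and $I_\Phi(\xi,r)=0$. If it meets $G$, then by \eqref{eq:projection} the loop $\gamma(\xi,r)$ lies in a $2K\times1$ rectangle. In both cases $I_\Phi(\xi,r)\leq2K$.

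Fix words in $S$ representing $g$ and $h$, and set
\[
u_k=t^{-k}gt^k,\qquad w_k=u_k\cdot hu_kh^{-1}\cdot u_k^{-1}\cdot hu_k^{-1}h^{-1}.
\]
The word $u_k$ represents $q=\sigma^k(g)$, and $hu_kh^{-1}$ represents $q'=hqh^{-1}$. By hypothesis $w_k$ is trivial in $\widetilde G$, and its length is at most $8k$ plus a constant. We follow the loop labelled $w_k$ that starts at $t$.

Its first edge goes from $t$ to $1$ and enters $U$. The loop then stays in $U$ until the last letter of the first $u_k$, which leads from $\sigma^{k-1}(g)$ to $\sigma^{k-1}(g)t$. We claim that it does not enter $U$ again. To do so, it would have to read a letter $t^{-1}$ at a vertex of $t\sigma(G)$, and such a vertex has height $1$. The only later letters $t^{-1}$ read at height $1$ are the first letters of the three remaining copies of $u_k^{\pm1}$. They are read at the vertices
\[
t\cdot qh,\qquad t\cdot qq',\qquad t\cdot qq'q^{-1}h=t\cdot hq .
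\]
None of these lies in $t\sigma(G)$, because $q\in\sigma(G)$ while $h,q'\notin\sigma(G)$. This proves the claim.

Hence $\gamma(t,w_k)$ crosses the line $\RR\times\{\frac12\}$ exactly twice. By \eqref{eq:projection}, the first crossing has abscissa at most $K$ and the second has abscissa at least $\abs{\sigma^{k-1}(g)}_S-K$. The winding number around a base point of this line that lies between the two crossings is $\pm1$. Therefore
\[
I_\Phi(t,w_k)\geq\abs{\sigma^{k-1}(g)}_S-2K,
\]
and Lemma~\ref{lem:winding} gives $\Area(w_k)\geq\abs{\sigma^{k-1}(g)}_S/(2K)-1$.
\end{proof}

\subsubsection{Liftings of contracting groups}\label{sec:liftings}

Let $X$ be a finite alphabet and let $X^*$ be the rooted tree of finite strings over $X$. The section $g|_v$ of $g\in\Aut(X^*)$ at $v\in X^*$ is defined by $g(vu)=g(v)\,g|_v(u)$. For an automorphism $g=(g_0,g_1)$ of the binary tree that fixes the first level, $g|_i=g_i$. A subgroup $G\leq\Aut(X^*)$ is \emph{self-similar} if it contains the sections of its elements. A self-similar group with finite generating set $S$ is \emph{contracting} if there are $m\geq1$ and $C_0\geq0$ such that
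\begin{equation}\label{eq:contracting}
\big\lvert\, g|_v\big\rvert_S\leq\tfrac12\abs g_S+C_0\qquad\text{for all }g\in G\text{ and }v\in X^m;
\end{equation}
see \cite[Section~2.11]{Nek}. The groups $\Gr$ and $\Ba$ are contracting \cite{Gri84,GZ}.

Following Grigorchuk and Savchuk \cite[Definition~4.1]{GS}, a \emph{lifting} of $G$ at a letter $x\in X$ is an endomorphism $\sigma$ of $G$ such that $\sigma(g)$ fixes $x$ and $\sigma(g)|_x=g$ for all $g\in G$. A lifting is automatically injective.

\begin{theorem}\label{thm:general}
Let $G\leq\Aut(X^*)$ be a finitely generated contracting self-similar group, and let $\sigma$ be a lifting at a letter $x$ that is not fixed by $G$. Suppose that there is a nontrivial $g\in G$ such that $\sigma^k(g)$ acts trivially outside $xX^*$ for every $k\geq1$. If the ascending HNN extension $\widetilde G$ along $\sigma$ is finitely presented, then $\delta_{\widetilde G}(N)\succcurlyeq2^N$.
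\end{theorem}

\begin{proof}
By induction on $k$, the element $\sigma^k(g)$ acts trivially outside $x^kX^*$, and so it fixes the $k$-th level of the tree. It is nontrivial, so the elements $\sigma^k(g)$ form an infinite set. After replacing $g$ by one of them, we may assume that $\abs g_S\geq2C_0+1$.

For $p\in G$ we have $\sigma^m(p)|_{x^m}=p$, so \eqref{eq:contracting} gives
\[
\abs{\sigma^m(p)}_S-2C_0\geq2\big(\abs p_S-2C_0\big).
\]
It follows that $\abs{\sigma^{jm}(g)}_S\geq2^j$ for all $j\geq0$.

Choose $h\in G$ with $h(x)\neq x$. Then $h\notin\sigma(G)$. For $k\geq1$ the element $h\sigma^k(g)h^{-1}$ acts trivially outside $h(x)X^*$, so it commutes with $\sigma^k(g)$. It is nontrivial and its section at $x$ is trivial, so it does not lie in $\sigma(G)$. We conclude by applying Proposition~\ref{prop:criterion} with $k=jm+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:hnn}]
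The upper bounds are given by Proposition~\ref{prop:hnn-upper}. By \eqref{eq:psisigma} and \eqref{eq:psitau}, the endomorphisms $\sigma$ of $\Gr$ and $\tau$ of $\Ba$ are liftings at the letter $1$, and both groups move this letter. It remains to find an element $g$ as in Theorem~\ref{thm:general}.

For $\Gr$ take $g=(ab)^2=(ca,ac)$, which is nontrivial. By \eqref{eq:psisigma} it suffices to check that $\theta(\sigma^j(g))$ is trivial in $D$ for all $j\geq0$. For $j=0$ this word is $d^2$. The map $\theta\circ\sigma$ sends $a,b,c,d$ to $dad,a,1,a$, which lie in the Klein four-subgroup $\langle a,dad\rangle$ of $D$. It therefore kills every square, and $\sigma^{j-1}(g)$ is a square for every $j\geq1$.

For $\Ba$ take $g=[a,b]=(b^{-1},b)$, which is nontrivial. Every $\tau^j(g)$ is a commutator, so $\tau^{j+1}(g)=(1,\tau^j(g))$ by \eqref{eq:psitau}.
\end{proof}

Automatic groups have at most quadratic Dehn function \cite{ECHLPT}. A finitely generated group all of whose asymptotic cones are simply connected has polynomially bounded Dehn function \cite{Gro,Dru}. Theorem~\ref{main:hnn} thus has the following consequence.

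\begin{corollary}
The groups $\tGr$ and $\tBa$ are not automatic, and each of them has an asymptotic cone that is not simply connected.
\end{corollary}

\end{document}
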